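\documentclass{article}

\usepackage{a4wide}
\usepackage{times}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{tabularx}
\usepackage{tikz}
\usepackage[small]{caption}
\usepackage{url}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}{Claim}
\newenvironment{claimproof}{\par\noindent\emph{Proof of the claim.}}{\hfill$\diamond$\par\medskip}

\newcommand{\DS}{\textsc{Deadlock Safety}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sO}{\mathsf{O}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}

\title{No Way Back: The Complexity of Deadlock Safety on a Line}
\author{Claude}
\date{Autonomous unpublished manuscript}

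\begin{document}

\maketitle

\begin{abstract}
In the \DS{} problem, trains with fixed routes stand on the vertices of a capacitated graph. The question is whether all of them can be brought to their destinations, one step at a time, without exceeding any capacity. The problem has been known for more than thirty years to be NP-complete on trees with capacities at most three. We settle its complexity on paths, which model railway lines.

If trains may end their journeys anywhere, then the problem is NP-complete on paths with only the capacities $1$ and $\beta$, for every fixed $\beta\ge 2$. Together with known algorithms, this classifies the problem on paths and on trees for every set of permitted capacities. If instead every train runs to the end of the line that it is facing, then safety can be decided in cubic time for arbitrary capacities, and in linear time for capacities at most two.
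\end{abstract}

\section{Introduction}

Telling safe states from states that are bound to deadlock is a basic task in every system whose processes hold one resource while waiting for the next~\cite{CES71,Gold78}. A controller that wants to avoid deadlocks, and to forbid nothing else, has to solve this task before each move. Arbib, Italiano, and Panconesi~\cite{AIP90} formalized it for networks. Every vertex holds a bounded number of items, every item follows a given route, and an item may advance only to a vertex with a free slot. A state is \emph{safe} if all items can be delivered, and \DS{} asks whether a given state is safe.

We study the simplest network, a path. It is the natural model of a railway line on which stretches of single track are interrupted by stations where trains can meet or overtake. Accordingly, we call the items \emph{trains}. Preventing dispatchers from blocking such a line has been a topic of railway research at least since the work of Petersen and Taylor~\cite{PT83}. We distinguish \emph{through trains}, which run to an end of the line, from \emph{local trains}, which do not. Figure~\ref{fig:example} gives an example. We show that the presence of local trains separates the hard case from the tractable one.

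\begin{figure}[t]
\centering
\begin{tikzpicture}[line width=.8pt,xscale=1.6,
  trk/.style={draw,rounded corners=2pt,minimum width=9mm,minimum height=6mm,align=center}]
\node[trk,label=below:$1$] (a) at (0,0) {};
\node[trk,label=below:$2$] (b) at (1,0) {$\rightarrow$};
\node[trk,minimum height=11mm,label=below:$3$] (c) at (2,0) {$\rightarrow$\\$\leftarrow$};
\node[trk,label=below:$4$] (d) at (3,0) {};
\node[trk,label=below:$5$] (e) at (4,0) {$\leftarrow$};
\node[trk,label=below:$6$] (f) at (5,0) {};
\draw (a)--(b)--(c)--(d)--(e)--(f);
\end{tikzpicture}
\caption{A line with four trains. Vertex $3$ has capacity two and all other vertices have capacity one. If all trains are through trains, then two moves are possible and both lead to a deadlock. If the rightbound train on vertex~$3$ has destination~$4$, then the state is safe.}
\label{fig:example}
\end{figure}

\paragraph*{Related work.}
Arbib et al.~\cite{AIP90} proved that \DS{} is NP-complete on grids with unit capacities and on trees with capacities at most three, and that it is polynomial-time solvable on trees with unit capacities. B{\l}a\.zewicz et al.~\cite{BBBGT94} gave a polynomial-time algorithm for arbitrary graphs in which all capacities are at least two; see Doshi et al.~\cite{DTAKK24} for a linear-time test for multi-track railway networks.

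The closest work to ours is by Oriolo and Russo Russo~\cite{OR24}, who also survey the area. They consider graphs that mix unit and larger capacities, and they decide safety on trees in polynomial time provided that \emph{no vertex of capacity one is occupied}. These results leave undecided both paths and trees with capacities at most two. For lines with through trains only, the abstract~\cite{IASI} announces an exact combinatorial algorithm that is polynomial in special cases, and it states that the existence of a polynomial-time algorithm in general is open.

On the applied side, there are avoidance rules and reservation schemes for single-track corridors~\cite{LSG14,PT83,SJL14}, and exact methods based on integer programming~\cite{DLMOV21} or satisfiability solving~\cite{Lut21}. In a model with long trains, Dal Sasso et al.~\cite{DLMTV22} detect deadlocks of two trains in polynomial time.

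\paragraph*{Our contributions.}
First, we prove that \DS{} is NP-complete on lines with capacities in $\{1,\beta\}$, for every fixed $\beta\ge2$ (Theorem~\ref{thm:hard}). For $\beta=2$, this strengthens the hardness result for trees~\cite{AIP90} with respect to both the graph and the capacities. It also yields a dichotomy for lines and trees (Corollary~\ref{cor:dichotomy}).

Second, we solve the case of through trains in $O(n^3)$ time on a line with $n$ vertices, for arbitrary capacities and arbitrary states (Theorem~\ref{thm:cubic}). This answers the question from~\cite{IASI} in the model of~\cite{AIP90,OR24}, where every train fits into one slot. For capacities at most two, we characterize the unsafe states by one type of obstruction, which can be found in linear time (Theorem~\ref{thm:linear}). Table~\ref{tab:results} summarizes the results.

\begin{table}[t]
\centering
\begin{tabular}{lll}
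\toprule
Permitted capacities & Lines or trees & Lines with through trains only\\
\midrule
only $1$ & polynomial~\cite{AIP90} & polynomial~\cite{AIP90}\\
only values $\ge 2$ & polynomial~\cite{BBBGT94} & polynomial~\cite{BBBGT94}\\
$1$ and $2$ & NP-complete (Theorem~\ref{thm:hard}) & $O(n)$ (Theorem~\ref{thm:linear})\\
any other set & NP-complete (Theorem~\ref{thm:hard}) & $O(n^3)$ (Theorem~\ref{thm:cubic})\\
\bottomrule
\end{tabular}
\caption{The complexity of \DS. Hardness was previously known for trees with capacities in $\{1,2,3\}$~\cite{AIP90}.}
\label{tab:results}
\end{table}

\section{Preliminaries and problem definition}

We write $[k]=\{1,\dots,k\}$ and $z^+=\max\{z,0\}$. A \emph{factor} of a word is a contiguous subword.

\paragraph{Lines and trains.}
A \emph{line} is a path whose vertices are ordered from left to right, together with a positive integer \emph{capacity} $b(v)$ for each vertex $v$. A vertex is a \emph{single track} if $b(v)=1$ and a \emph{station} otherwise. A \emph{train} has a current vertex and a different destination vertex. It is \emph{rightbound} or \emph{leftbound} according to the side on which its destination lies. It is a \emph{through train} if its destination is an end of the line, and a \emph{local train} otherwise.

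\paragraph{States and schedules.}
A \emph{state} is a collection of trains with at most $b(v)$ trains on each vertex~$v$. If there are fewer than $b(v)$, then $v$ has a \emph{free slot}. A \emph{move} takes one train to the next vertex towards its destination, and this vertex must have a free slot. A train that reaches its destination is \emph{delivered} and disappears. A \emph{schedule} is a sequence of moves that delivers all trains, and a state is \emph{safe} if it has a schedule. The same definitions of move and safety apply to trees, where every train follows the unique path to its destination. This is the model of~\cite{OR24}.

\begin{center}
\begin{minipage}{0.95\textwidth}
\DS\\[4pt]
\begin{tabularx}{\textwidth}{@{}lX@{}}
\textbf{Input:} & A line (or a tree) with capacities $b$, and a state.\\
\textbf{Question:} & Is the state safe?
\end{tabularx}
\end{minipage}
\end{center}

The input lists the trains individually, and no train crosses an edge twice. Hence schedules have polynomial length.

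\begin{observation}\label{obs:np}
\DS{} is in NP.
\end{observation}

\paragraph{Pushes.}
We build schedules from the following compound move. Let $u$ be a vertex holding a rightbound train, and let $v$ be a station to the right of $u$ that has a free slot. Suppose that, strictly between $u$ and $v$, every single track is empty and every station holds a rightbound train. A \emph{push from $u$ to $v$} selects one rightbound train on $u$ and on each of these stations. Then, working from right to left, it runs each selected train to the next station.

Each train finds a free slot, since that station is $v$ or has just been left by another train. We only use pushes in which no train reaches its destination. The number of rightbound trains then drops by one on $u$, grows by one on $v$, and is unchanged elsewhere. \emph{Leftward pushes} of leftbound trains are defined symmetrically.

\section{The case of arbitrary destinations}\label{sec:hard}

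In this section, we show that mixing single tracks with stations of any one size makes the problem hard. We fill the line with auxiliary trains until almost no capacity is left. Saturating a line with auxiliary agents is a device that Klobas et al.~\cite{KMMNZ21} used for temporally disjoint paths. Their constraints come from time labels on the edges, whereas ours have to come from the trains alone.

The idea is as follows. In a saturated line, the rightbound trains form a queue. A local train can overtake its predecessor in this queue only at a station where a leftbound train is missing. We call such a missing train a \emph{hole}; holes travel to the right. We build gadgets in each of which three local trains share a budget of $B$ overtakings. The rest of the line checks, for $i=1,2,\dots$, that at least $i$ local trains have each made roughly $a_i$ overtakings or more.

\begin{theorem}\label{thm:hard}
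For every fixed $\beta\ge2$, \DS{} is NP-complete on lines with capacities in $\{1,\beta\}$, even if all leftbound trains are through trains.
\end{theorem}

\begin{proof}
Membership in NP is Observation~\ref{obs:np}. We reduce from \textsc{3-Partition}. Here we are given $N=3m$ positive integers $\hat a_1\ge\dots\ge\hat a_N$ with sum $m\hat B$, and we ask whether they can be partitioned into $m$ triples of sum $\hat B$ each. This problem is NP-complete even if the numbers are written in unary~\cite{GJ79}.

\paragraph{Construction.}
We first scale and separate the numbers. Let
\[
M=m+N+1,\qquad H=2N+\beta+1,\qquad K=3NH+(M+3)N+1,
\]
and put $B=K\hat B$ and $a_i=K\hat a_i-iH$ for $i\in[N]$. Then $a_i\ge N$ for all $i$, and $a_{i-1}-a_i\ge H$ for $i\ge2$. Next, let
\[
t_c=B+H\quad(1\le c\le m+1),\qquad t_{m+i}=a_{i-1}-a_i\quad(2\le i\le N),
\]
and write $T_c=t_1+\dots+t_c$. For $j\in[m]$, let $D_j=B+T_{m+1}-T_j+a_1$. By telescoping,
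\begin{equation}\label{eq:D}
D_j=B+T_{m+i}-T_j+a_i\qquad\text{for all } i\in[N].
\end{equation}

We describe the line and its state by a word, with one letter per vertex.
\begin{center}
\begin{tabular}{lccccccc}
\toprule
letter & $\sO$ & $\sR$ & $\sL$ & $\sF$ & $\sX$ & $\sP$ & $\sQ$\\
\midrule
capacity & $1$ & $1$ & $1$ & $\beta$ & $\beta$ & $\beta$ & $\beta$\\
rightbound trains & $0$ & $1$ & $0$ & $1$ & $1$ & $0$ & $1$\\
leftbound trains & $0$ & $0$ & $1$ & $\beta-1$ & $\beta-1$ & $\beta-1$ & $\beta-2$\\
\bottomrule
\end{tabular}
\end{center}
The rightbound train on an $\sX$-vertex is local, and its destination is the next $\sO$-vertex to its right. All other trains are through trains. A vertex keeps its letter when trains move.

For $j\in[m]$, a \emph{window} is a copy of $W_j=\sX\,\sF^{D_j}\,\sO$. We define the blocks
\begin{align*}
A_c&=\sR^B\;\sQ\;W_c\,W_c\,W_c\;\sP^B\;\sR^{t_c} &&(1\le c\le m),\\
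A_c&=\sQ\;\sR^{t_c+1} &&(m<c<M),\\
A_M&=\sQ\;\sR^{t_M},\\
Z_c&=\sP^{t_c}\;\sL &&(1\le c\le M).
\end{align*}
Here $t_M=4\beta\Lambda$, where $\Lambda$ is the length of $A_{M-1}\cdots A_1Z_1\cdots Z_{M-1}$. The instance is
\[
\sO\;A_M\,A_{M-1}\cdots A_1\;Z_1\,Z_2\cdots Z_M\;\sO .
\]
It has $N$ local trains, three in each of $A_1,\dots,A_m$, and it can be computed in polynomial time. We denote the $\sQ$-vertex of $A_c$ by $\sQ_c$ and the $\sL$-vertex of $Z_c$ by $\sL_c$.

\paragraph{Correctness.}
$(\Rightarrow)$: Suppose that a partition into triples exists. Name the local trains $\xi_1,\dots,\xi_N$ so that the indices of the trains in $A_j$ form the $j$-th triple. Let
\[
o_i=a_i-\bigl|\{i'<i : \xi_{i'}\text{ starts to the right of }\xi_i\}\bigr|.
\]
Then $0\le o_i\le a_i$, so the three values $o_i$ belonging to one block sum to at most $B$.

Call a part of the line \emph{settled} if all its single tracks are empty and each of its stations holds one rightbound and $\beta-1$ leftbound trains. We proceed in stages $c=1,\dots,M$. Before stage $c$, the part $A_{c-1}\cdots A_1Z_1\cdots Z_{c-1}$ is settled and the rest of the line is untouched. Stage $c$ has three steps.

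\emph{Step 1.} Repeat $t_c$ times: push from the rightmost occupied $\sR$-vertex of $A_c$ to the leftmost $\sP$-vertex of $Z_c$ that has no rightbound train.

\emph{Step 2, if $c\le m$.} We perform $B$ rounds. In each round, let $u$ be the rightmost occupied $\sR$-vertex of~$A_c$, and let $v$ be the leftmost $\sP$-vertex of $A_c$ that has no rightbound train. We go through the three local trains of $A_c$ from left to right and devote $o_i$ rounds to train $\xi_i$. Each remaining round is just a push from $u$ to $v$.

Between rounds, exactly one station of $A_c$ has $\beta-2$ leftbound trains. This is the position of the hole, initially $\sQ_c$. In a round devoted to $\xi_i$, let $w$ be the station of $\xi_i$ and let $w',w''$ be the next two stations. The hole lies to the left of $w$. We do the following.
\begin{enumerate}
\item Push leftward from $w'$ to the hole. This moves the hole to $w'$.
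\item Push from $w''$ to $v$.
\item Run $\xi_i$ through the free slot of $w'$ to $w''$.
\item Push from $u$ to $w$.
\end{enumerate}
Every round empties $u$ and fills $v$. It advances each local train of $A_c$ by one station, except that a train to which the round is devoted advances by two.

\emph{Step 2, if $c=m+i$ with $i\in[N]$.} We check below that $\xi_i$ now stands on the last station of its window. Deliver $\xi_i$, and push from the one remaining occupied $\sR$-vertex of $A_c$ to the station that $\xi_i$ has left. For $c=M$, Step~2 is omitted.

\emph{Step 3.} Push leftward from $\sL_c$ to the station of $A_c$ that has $\beta-2$ leftbound trains. Now $A_c\cdots A_1Z_1\cdots Z_c$ is settled.

To verify the positions of the local trains, let $\xi_i$ belong to $A_j$. Before Step~2 of stage $m+i$, it is advanced by $B+o_i$ stations in stage $j$. It is advanced by $t_c$ stations in Step~1 of each stage $c$ with $j<c\le m+i$. Finally, it is advanced by one station in Step~2 of each stage $m+i'$ such that $i'<i$ and $\xi_{i'}$ starts to its right. By~\eqref{eq:D}, the total is $B+T_{m+i}-T_j+a_i=D_j$. Thus $\xi_i$ stays on the stations of its window until then, and it stands on the last one when it is to be delivered.

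After stage $M$, the whole line is settled and only through trains remain. We deliver the rightbound trains one by one, starting with the rightmost. Each passes only empty single tracks and stations holding $\beta-1$ trains. Then we deliver the leftbound trains, starting with the leftmost.

\medskip
$(\Leftarrow)$: Fix an arbitrary schedule, and number its moves $1,2,\dots$. \emph{Time $s$} refers to the state after move~$s$, and time $0$ to the initial state. Let $r_v(s)$ and $\ell_v(s)$ be the numbers of rightbound and leftbound trains on $v$ at time $s$. Let $\rho(e,s)$ and $\lambda(e,s)$ be the numbers of rightward and leftward crossings of the edge $e$ among the first $s$ moves.

The schedule need not resemble the one above, so we define holes purely by counting. The \emph{span} of hole $c\in[M]$ consists of all edges from the left edge of $\sQ_c$ to the right edge $z_c$ of $\sL_c$. For an edge $e$ in this span, let $I_c(e)$ be the set of vertices from $\sQ_c$ (inclusive) up to $e$, and define:
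\begin{itemize}
\item $k_c(e)$, the number of $\sQ$-vertices minus the number of $\sL$-vertices in $I_c(e)$;
\item $h_c(e)$, the number of $\sR$-vertices minus the number of $\sP$-vertices in $I_c(e)$;
\item $\tau_c(e)$, the time of the $k_c(e)$-th leftward crossing of $e$, where $\tau_c(e)=0$ if $k_c(e)=0$;
\item $\alpha_c(e)=\rho(e,\tau_c(e))$.
\end{itemize}
The number $k_c(e)$ is zero on the first and last edge of the span and positive in between. It is at most the number of $\sL$-vertices to the right of $e$, so $\tau_c(e)$ exists. On the span of a hole $c<M$ we have $k_{c+1}=k_c+1$. One may think of $\tau_c(e)$ as the time at which hole $c$ crosses $e$, but we do not assume that these times increase from left to right.

A local train \emph{beats} hole $c$ if the last edge $e$ of its route lies in the span of $c$ and the train is delivered before time $\tau_c(e)$. Let $\delta_c(e)\le N$ be the number of local trains that beat hole $c$ and have their destination in $I_c(e)$. The \emph{excess} of hole $c$ at $e$ is
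\[
E_c(e)=\alpha_c(e)-h_c(e)+\delta_c(e).
\]
It is zero on the first edge of the span. On the last edge we have $\alpha_c(z_c)=0$, and counting letters gives
\begin{equation}\label{eq:end}
E_c(z_c)=
\begin{cases}
\delta_c(z_c)+B\le N+B & \text{if } c\le m,\\
\delta_c(z_c)-i\le N-i & \text{if } c=m+i,\ i\in[N].
\end{cases}
\end{equation}
Counting the letters between $\sQ_{c+1}$ and $\sQ_c$ gives, on the span of each hole $c<M$,
\begin{equation}\label{eq:gap}
h_{c+1}(e)\ge h_c(e)+t_{c+1}.
\end{equation}

Consider a vertex $v$ whose left edge $e$ and right edge $e'$ both lie in the span of $c$. If $v$ is a station, let $g_c(v)$ be the number of rightward crossings of $e$ at times $s$ with $\tau_c(e)<s<\tau_c(e')$. For $c<M$, we call such a station \emph{crowded for $c$} if $\tau_{c+1}(e)<\tau_c(e')$.

\begin{claim}\label{cl:local}
With this notation, the following statements hold.
\begin{enumerate}
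\item[(a)] If $v$ is a single track, then $E_c(e')=E_c(e)$.
\item[(b)] If $c<M$ and $v$ is a station that is not crowded for $c$, then $E_c(e')\ge E_c(e)+g_c(v)$.
\item[(c)] If $v$ is crowded for $c$, then $E_c(e')\ge\alpha_{c+1}(e)-h_c(e)-\beta$.
\item[(d)] In all cases, $\alpha_c(e')\ge\alpha_c(e)-\beta$.
\end{enumerate}
\end{claim}

\begin{claimproof}
Write $k,k',\tau,\tau'$ for $k_c(e),k_c(e'),\tau_c(e),\tau_c(e')$.

Let $v$ be a single track. Then $k\ge1$ and $k'=k-\ell_v(0)$. The $k$-th leftbound train to leave $v$ is therefore the $k'$-th to enter it, or the train initially on $v$ if $k'=0$. This train occupies $v$ from time $\tau'$ until move $\tau$, and no rightbound train crosses $e$ or $e'$ meanwhile. Counting rightbound trains gives
\[
\alpha_c(e')=\alpha_c(e)+r_v(0)-d,
\]
where $d\in\{0,1\}$ is the number of trains delivered at $v$ before time $\tau$. Since $h_c(e')=h_c(e)+r_v(0)$ and $\delta_c(e')=\delta_c(e)+d$, we obtain (a), as well as (d) for single tracks.

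Let $v$ be a station. Then $k'\ge1$ and $k'=k+\beta-1-\ell_v(0)$. Hence, at all times $s$,
\begin{equation}\label{eq:left}
\ell_v(s)=\beta-1+\bigl(\lambda(e',s)-k'\bigr)-\bigl(\lambda(e,s)-k\bigr).
\end{equation}
We have $\rho(e,\tau')=\alpha_c(e)+g_c(v)$. If $\tau<\tau'$, this holds by definition. Otherwise $\tau'<\tau$, and~\eqref{eq:left} shows that $v$ is full of leftbound trains at all times $s$ with $\tau'\le s<\tau$. In that case $\rho(e,\tau')=\rho(e,\tau)$ and $g_c(v)=0$. No train is delivered at a station, so
\begin{equation}\label{eq:station}
\alpha_c(e')=r_v(0)+\rho(e,\tau')-r_v(\tau')=r_v(0)+\alpha_c(e)+g_c(v)-r_v(\tau').
\end{equation}
This proves (d). Moreover, $h_c(e')=h_c(e)+r_v(0)-1$ and $\delta_c(e')=\delta_c(e)$.

If $v$ is not crowded, then $\lambda(e,\tau')\le k$. By~\eqref{eq:left} we get $\ell_v(\tau')\ge\beta-1$ and thus $r_v(\tau')\le1$. Now~\eqref{eq:station} gives~(b). If $v$ is crowded, then $\rho(e,\tau')\ge\alpha_{c+1}(e)$, and the first equality in~\eqref{eq:station} gives (c).
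\end{claimproof}

By (a), the value $\alpha_M$ grows by one across each of the $t_M$ vertices of type $\sR$ in $A_M$. By (d), it drops by at most $\beta$ across each of the following $\Lambda$ vertices. Therefore
\begin{equation}\label{eq:last}
\alpha_M(e)\ge3\beta\Lambda\qquad\text{for all $e$ in the span of hole $M-1$.}
\end{equation}

\begin{claim}\label{cl:crowded}
No station is crowded for any $c<M$. Consequently, $E_c$ is nonnegative and nondecreasing along the span of $c$, and it grows by at least $g_c(v)$ across each station $v$.
\end{claim}

\begin{claimproof}
For each $c$, the second statement follows from the first by (a) and (b). We prove the first by downward induction on $c$. Suppose that some station is crowded for $c$, and let $e,e'$ be the edges of the rightmost such station. By (a), (b), and (c),
\[
E_c(z_c)\ge E_c(e')\ge\alpha_{c+1}(e)-h_c(e)-\beta .
\]
If $c=M-1$, then by~\eqref{eq:last} the right-hand side is at least $3\beta\Lambda-\Lambda-\beta>\Lambda\ge N$, contradicting~\eqref{eq:end}. If $c<M-1$, then $E_{c+1}(e)\ge0$ by induction, and so $\alpha_{c+1}(e)\ge h_{c+1}(e)-N$. With~\eqref{eq:gap} we obtain $E_c(z_c)\ge t_{c+1}-N-\beta$. This is $B+N+1$ if $c\le m$, and at least $N+1$ if $c>m$. Both contradict~\eqref{eq:end}.
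\end{claimproof}

We draw two conclusions from Claim~\ref{cl:crowded} and~\eqref{eq:end}. First, let $i\in[N]$. Since $E_{m+i}(z_{m+i})\ge0$, at least $i$ local trains beat hole $m+i$. Choosing them greedily, we can name the local trains $\xi_1,\dots,\xi_N$ so that $\xi_i$ beats hole $m+i$. If $e$ is an edge inside a window of $A_j$, then $h_{m+i}(e)=B+T_{m+i}-T_j+i=D_j-a_i+i$ by~\eqref{eq:D}. As $E_{m+i}(e)\le N-i$, we get
\begin{equation}\label{eq:deadline}
\alpha_{m+i}(e)\le D_j-a_i+N .
\end{equation}

Second, let $V_j$ be the set of $\sF$-vertices of $A_j$, where $j\in[m]$. Then
\begin{equation}\label{eq:budget}
\sum_{c=j}^{M-1}\ \sum_{v\in V_j}g_c(v)\le B+MN .
\end{equation}
Indeed, the term for $c=j$ is at most $B+N$, and each term for $c>m$ is at most $N$. For $j<c\le m$, consider the edge just after the factor $\sP^B$ of $A_c$. There $h_c=-B$, and so $E_c\ge B$. The set $V_j$ lies to the right of this edge, so the term for $c$ is again at most $N$.

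It remains to show that $\xi_i$ uses at least $a_i-N$ units of the budget~\eqref{eq:budget}. Let $\xi_i$ belong to $A_j$ and put $D=D_j$. Let $e_0,\dots,e_D$ be the edges of its route, and let $v_d\in V_j$ be the station between $e_{d-1}$ and~$e_d$. Let $q_d$ be the number of rightward crossings of $e_d$ before that of $\xi_i$. Let $s_d$ be the time at which $\xi_i$ enters~$v_d$, and let $p_d\le\beta-1$ be the number of other rightbound trains on $v_d$ at that time. Exactly $1+q_{d-1}-p_d$ rightbound trains have left $v_d$ by time $s_d$, so
\begin{equation}\label{eq:rank}
q_d\ge q_{d-1}+1-p_d\qquad(d\in[D]).
\end{equation}
Since $\xi_i$ beats hole $m+i$, inequality~\eqref{eq:deadline} gives $q_D\le D-a_i+N$. Summing~\eqref{eq:rank} and using $q_0\ge0$ yields
\begin{equation}\label{eq:need}
p_1+\dots+p_D\ge a_i-N .
\end{equation}

We also have $q_D\le D\le\Lambda$, so~\eqref{eq:rank} implies $q_{d-1}\le\Lambda+\beta\Lambda<3\beta\Lambda$ for all $d\in[D]$. By~\eqref{eq:last}, it follows that $s_d<\tau_M(e_{d-1})$. At time $s_d$, the station $v_d$ holds at most $\beta-1-p_d$ leftbound trains, and hence
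\[
\lambda(e_{d-1},s_d)-\lambda(e_d,s_d)\ge p_d .
\]
On both edges $k_c=c-j+1$ for $j\le c\le M$, and we have just seen that $\lambda(e_{d-1},s_d)<k_M(e_{d-1})$. So there are at least $p_d$ consecutive values $c\in\{j,\dots,M-1\}$ with $\tau_c(e_{d-1})<s_d<\tau_c(e_d)$. Two consecutive values would make $v_d$ crowded. Thus $p_d\le1$, and if $p_d=1$, then the entry of $\xi_i$ into $v_d$ is counted in~\eqref{eq:budget}.

Let $J$ be the set of indices of the three local trains of $A_j$. By~\eqref{eq:budget} and~\eqref{eq:need}, we have $\sum_{i\in J}a_i\le B+(M+3)N$. Therefore
\[
K\sum_{i\in J}\hat a_i\le K\hat B+3NH+(M+3)N<K(\hat B+1).
\]
Each of the $m$ triples thus has sum at most $\hat B$. The total is $m\hat B$, so each has sum exactly $\hat B$.
\end{proof}

Recall that \DS{} is polynomial-time solvable on trees with unit capacities~\cite{AIP90} and on all graphs with capacities at least two~\cite{BBBGT94}. By Theorem~\ref{thm:hard}, no other restriction of the set of capacities helps, unless $\mathrm{P}=\mathrm{NP}$.

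\begin{corollary}\label{cor:dichotomy}
Let $C$ be a nonempty set of positive integers. On lines, and likewise on trees, \DS{} with capacities in $C$ is polynomial-time solvable if $C=\{1\}$ or $1\notin C$, and NP-complete otherwise.
\end{corollary}

\section{The case of through trains}\label{sec:through}

In this section, all trains are through trains. A state is then described by the numbers of rightbound and leftbound trains on each vertex. These numbers and the capacities may be given in binary; running times count arithmetic operations. We first introduce the notions that both of our algorithms use.

\paragraph{Depots and walls.}
We attach to each end of the line an empty station, called a \emph{depot}, whose capacity is the number of trains plus two. Trains no longer disappear, and the goal is to bring each train to the depot that it is facing. This does not affect safety. A train that reaches its old destination can enter the depot at once, and conversely, removing a train at its old destination obstructs no later move.

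A vertex is a \emph{right wall} if it is full and holds only rightbound trains. \emph{Left walls} are defined symmetrically. An occupied single track is always a wall, and a depot never is.

\begin{observation}\label{obs:flush}
If no right wall lies to the left of a left wall, then the state is safe.
\end{observation}

\begin{proof}
Consider the rightbound trains that lie to the right of all left walls and have not reached their depot. Ahead of the rightmost one, every vertex before the depot holds only leftbound trains and is not a wall, so it has a free slot. We run this train to its depot and repeat. This removes all right walls and leaves no new wall. By the mirrored argument we can now bring all leftbound trains to their depot, and then the remaining rightbound trains.
\end{proof}

\paragraph{The word of a state.}
A \emph{cell} is a triple $\langle r,\ell,b\rangle$ of integers with $b\ge2$, $0\le r,\ell\le b-1$, and $r+\ell\le b$. It describes a station of capacity $b$ that holds $r$ rightbound and $\ell$ leftbound trains and is not a wall. The \emph{word of a state} consists of cells and the letters $\sR$ and $\sL$. It is obtained by replacing the vertices, from left to right, as follows.
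\begin{itemize}
\item A single track is replaced by $\sR$, by $\sL$, or by nothing, according to whether it holds a rightbound train, a leftbound train, or no train.
\item A station that is not a wall is replaced by its cell.
\item A station of capacity $b$ is replaced by $\langle b-1,0,b\rangle\,\sR$ if it is a right wall, and by $\sL\,\langle 0,b-1,b\rangle$ if it is a left wall.
\end{itemize}
So the letters $\sR$ and $\sL$ correspond to the walls. Every letter has three weights $(x,y,f)$, namely
\[
\sR:(1,0,0),\qquad \sL:(0,1,0),\qquad \langle r,\ell,b\rangle:(r-1,\ \ell-1,\ b-2).
\]
Intuitively, a station reserves one slot for each direction and has $f$ shared slots. A weight of $-1$ marks an unused reserved slot. For $b\ge2$ and $r,\ell\ge0$, distinguishing whether $r$ or $\ell$ is zero shows that
\begin{equation}\label{eq:cell}
\langle r,\ell,b\rangle\text{ is a cell}\iff x^++y^+\le f .
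\end{equation}

We extend $x$, $y$, and $f$ additively to words. Let $x^*(w)$ be the largest $x$-weight of a suffix of $w$, and let $y^*(w)$ be the largest $y$-weight of a prefix of $w$, where the empty suffix and prefix are allowed. The \emph{overload} of $w$ is
\[
\Delta(w)=x^*(w)+y^*(w)-f(w).
\]
It compares the number of trains that find no reserved slot within $w$ to the number of shared slots. Both $x^*$ and $y^*$ are subadditive, and so
\begin{equation}\label{eq:sub}
\Delta(ww')\le\Delta(w)+\Delta(w').
\end{equation}

We now show that safety amounts to a parsing problem for the word of the state.

\begin{theorem}\label{thm:cubic}
On a line with $n$ vertices and arbitrary capacities, \DS{} can be solved in $O(n^3)$ time if all trains are through trains.
\end{theorem}

\begin{proof}
We call a word \emph{clear} if it can be derived by the following rules.
\begin{enumerate}
\item[(C1)] A single cell is clear.
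\item[(C2)] If $w$ and $w'$ are clear, then so is $ww'$.
\item[(C3)] If $w$ is clear and $\Delta(\sR w)\le0$, then $\sR w$ is clear.
\item[(C4)] If $w$ is clear and $\Delta(w\sL)\le0$, then $w\sL$ is clear.
\end{enumerate}
We view a derivation as a tree whose nodes are factors of the derived word. By~\eqref{eq:cell} and~\eqref{eq:sub}, every clear word $w$ satisfies $\Delta(w)\le0$. The algorithm reports that the state is safe if and only if its word, including the depots, is clear.

\paragraph{Correctness.}
We show that a state is safe if and only if its word is clear. All definitions are symmetric under exchanging left and right.

$(\Rightarrow)$: The final state of a schedule has no walls, so its word is clear by (C1) and (C2). Hence it suffices to show that if the word after a move is clear, then so is the word before the move. By symmetry, we consider a rightbound train that moves from $u$ to $v$.

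For a cell $S=\langle r,\ell,b\rangle$ with $r\ge1$, let $S^-=\langle r-1,\ell,b\rangle$. The move changes the word by a possibly empty sequence of rewritings of two kinds:
\[
\text{\emph{emission}: } S\to S^-\sR,\qquad\qquad \text{\emph{absorption}: } \sR S^-\to S .
\]
Indeed, if $u$ is a wall, then its old factor already consists of its new factor followed by $\sR$. Otherwise, one emission achieves this. The letter $\sR$ now directly precedes the old factor of $v$, and $v$ is not a wall before the move. If $v$ is a single track, then this $\sR$ is its new factor. If $v$ is a station that does not become a wall, then we apply one absorption. If $v$ is a station that becomes a wall, then its cell is $S=\langle b-1,0,b\rangle$, and we rewrite $\sR S\to\sR S^-\sR\to S\,\sR$.

It remains to show that undoing either rewriting preserves clearness. For all words $w_1,w_2$, we have
\begin{equation}\label{eq:rewrite}
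\Delta(w_1\,\sR S^-\,w_2)=\Delta(w_1\,S\,w_2)\le\Delta(w_1\,S^-\sR\,w_2).
\end{equation}
The three words agree in $y^*$ and $f$. The first and the third have all the suffix $x$-weights of the second, and one more. In the first word, the additional suffix starts at $S^-$ and is lighter than the suffix starting at the preceding~$\sR$. This proves~\eqref{eq:rewrite}.

Undoing an absorption is now easy. In a derivation of $w_1Sw_2$, replace the leaf $S$ by $\sR S^-$. This word is clear by (C3), since $\Delta(\sR S^-)=\Delta(S)\le0$. By~\eqref{eq:rewrite}, the overloads of all ancestors of the leaf stay the same. Emissions are handled by the last part of the following claim.

\begin{claim}\label{cl:emit}
\begin{enumerate}
\item[(a)] If $\sR w$ is clear, then $w$ is clear.
\item[(b)] If $w_1S^-$ and $\sR w_2$ are clear, then $w_1Sw_2$ is clear.
\item[(c)] If $w_1S^-\sR w_2$ is clear, then $w_1Sw_2$ is clear.
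\end{enumerate}
\end{claim}

\begin{claimproof}
(a) We use induction on the derivation of $\sR w$. If the last rule is (C3), there is nothing to prove. If it is (C2), we apply induction to the first part. If it is (C4), then $w=w'\sL$ with $\sR w'$ clear. By induction $w'$ is clear, and $\Delta(w'\sL)\le\Delta(\sR w'\sL)\le0$. So (C4) applies.

(b) We use induction on the derivation of $w_1S^-$, whose last rule cannot be (C4). If it is (C1), then $w_1$ is empty, and $Sw_2$ is clear by (a) and (C2). If it is (C2), we apply induction to the second part and then use (C2). If it is (C3), then $w_1=\sR w'$ with $w'S^-$ clear. By induction $w'Sw_2$ is clear. By~\eqref{eq:rewrite} and~\eqref{eq:sub},
\[
\Delta(\sR w'Sw_2)\le\Delta(\sR w'S^-)+\Delta(\sR w_2)\le0,
\]
so (C3) applies.

(c) We use induction on the derivation of $w_1S^-\sR w_2$. If the last rule is (C2) and splits the word between $S^-$ and $\sR$, then we use (b). Otherwise, the factor $S^-\sR$ lies within one of the words to which the last rule is applied. We apply induction to that word and then use the same rule. Its overload condition, if any, still holds by~\eqref{eq:rewrite}.
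\end{claimproof}

$(\Leftarrow)$: We use induction on the number of walls. If there are none, then the state is safe by Observation~\ref{obs:flush}. Otherwise, fix a derivation of the word and take a lowest node at which (C3) or (C4) is used. By symmetry, this node is $\sR w$, where $w$ consists of cells only and $\Delta(\sR w)\le0$. We will remove the wall belonging to this letter $\sR$ by pushes within $\sR w$.

A \emph{transfer} is a push from a \emph{donor} to a later \emph{recipient} in $\sR w$ such that
\begin{itemize}
\item the donor is the letter $\sR$ or a cell with $x\ge1$,
\item the recipient is a cell that remains a cell when it gains a rightbound train, and
\item all cells strictly between them have $x\ge0$.
\end{itemize}
Such a push is possible: the recipient has a free slot, the stations in between hold rightbound trains, and the single tracks in between are empty, as they contribute no letter. The push moves one unit of $x$-weight from the donor to the recipient, and it deletes the donor if that is $\sR$.

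A transfer does not increase the overload of any factor containing both donor and recipient. To see this, note that $y^*$ and $f$ do not change, and that a suffix gains weight only if it starts after the donor and not after the recipient. The new weight of such a suffix is at most the old weight of the suffix starting at the donor, because the donor had $x\ge1$ and the cells in between have $x\ge0$. \emph{Leftward transfers} between two cells of $w$ are defined symmetrically with $y$ in place of $x$, and they have the same property.

As long as $w$ contains a cell with $x\ge1$ and a later cell with $x=-1$, we transfer from the former to the nearest later cell with $x=-1$. The recipient remains a cell by~\eqref{eq:cell}. We do the same for $y$ in the leftward direction. Each transfer removes a weight of $-1$ and creates none, so the process ends. We keep the name $w$ for the resulting word. In it, all negative $x$-weights precede all positive ones, and all positive $y$-weights precede all negative ones.

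If some cell of $w$ has $x=-1$, we transfer from $\sR$ to the first such cell. Otherwise,
\[
0\ge\Delta(\sR w)=1+\sum_{S\text{ in }w}\bigl(x(S)^++y(S)^+-f(S)\bigr).
\]
Then some cell has $x^++y^+<f$, and by~\eqref{eq:cell} we can transfer from $\sR$ to this cell.

So far we have treated the cells of $w$ as stations that are not walls. The only possible exception is the last cell of $w$, which may belong to a right wall whose letter $\sR$ follows $w$. Such a cell has $x=f\ge0$ and $y=-1$. Since it is also last in $w$, it takes part in none of the above transfers.

We have turned the factor $\sR w$ into a word of cells, which is clear, and we have not changed the rest of the word. No ancestor in the derivation has a larger overload than before. So the new state has a clear word and one wall fewer. It is safe by induction, and hence so is the original state.

\paragraph{Running time.}
The word has length $O(n)$. For a letter $a$, we have $x^*(wa)=\max\{0,x^*(w)+x(a)\}$ and $y^*(wa)=\max\{y^*(w),y(wa)\}$. Thus the overloads of all factors can be computed in $O(n^2)$ time. We then determine the clear factors in order of increasing length, as in the Cocke--Younger--Kasami parsing algorithm~\cite{You67}. For each of the $O(n^2)$ factors, we try $O(n)$ splits for (C2) and check the other rules in constant time. The total is $O(n^3)$.
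\end{proof}

If all capacities are at most two, then there are no shared slots outside the depots, and parsing can be avoided. Call a factor of the word a \emph{trap} if it starts with $\sR$, ends with $\sL$, all its nonempty prefixes have positive $x$-weight, and all its nonempty suffixes have positive $y$-weight. For example, the state in Figure~\ref{fig:example} contains the trap $\sR\,\langle1,1,2\rangle\,\sL$.

\begin{theorem}\label{thm:linear}
On a line with $n$ vertices and capacities at most two, a state with only through trains is safe if and only if its word contains no trap. This can be tested in $O(n)$ time.
\end{theorem}

\begin{proof}
Apart from the depots, all cells have $f=0$ and $x,y\in\{-1,0\}$. A trap contains no depot.

\paragraph{Correctness.}
$(\Rightarrow)$: Suppose that a safe state has a trap. By the proof of Theorem~\ref{thm:cubic}, its word has a derivation. The first letter of the trap is introduced by (C3) at a node that starts with this letter and has overload at most zero. Every nonempty prefix of the trap has $x^*\ge1$ and $f=0$, so this node ends strictly after the trap. Symmetrically, there is a node that ends with the last letter of the trap and starts strictly before the trap. These two nodes overlap and neither contains the other, which is impossible in a tree.

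$(\Leftarrow)$: Suppose that there is no trap. We use induction on the number of walls. If no $\sR$ precedes an~$\sL$, then the state is safe by Observation~\ref{obs:flush}. Otherwise, there is a factor $\sR w\sL$ in which $w$ contains only cells, and none of these cells belongs to a wall. This factor is not a trap, so some cell of $w$ has $x=-1$ or $y=-1$. By symmetry, assume the former. We push from the wall of $\sR$ to the first cell of $w$ with $x=-1$. This removes one wall and creates none.

Suppose that the new word has a trap. It starts with a letter $\sR$, and so it does not start within $w$. Hence, in the corresponding factor of the old word, every prefix containing the recipient of the push also contains the deleted letter $\sR$. Undoing the push therefore keeps all prefix $x$-weights positive, and it does not affect the $y$-weights. Then the old word had a trap, a contradiction. So the new state has no trap and is safe by induction.

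\paragraph{Running time.}
Treat each $\sR$ as an opening bracket and each cell with $x=-1$ as a closing bracket, and match them with a stack from left to right. Likewise, match the letters $\sL$ with the cells having $y=-1$ from right to left. A letter $\sR$ at position $p$ and a letter $\sL$ at position $q>p$ delimit a trap exactly if neither has its partner between them.

We first compute the partners of all letters $\sL$ and then perform the left-to-right scan. When the scan reaches an $\sL$ at position $q$, the stack holds exactly the earlier letters $\sR$ that are not yet matched. So a trap ends at $q$ if and only if the stack is nonempty and this $\sL$ has no partner to the right of the topmost~$\sR$. Both scans take $O(n)$ time.
\end{proof}

\section{Conclusion}

We determined the complexity of \DS{} on lines and trees for every set of permitted capacities. Branching is not needed for hardness: single tracks and stations of one size suffice. On a line, the difficulty comes from deciding which local trains may overtake, and without local trains the problem is solvable in cubic time.

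Our reduction uses an unbounded number of local trains, and we leave open the parameterized complexity with respect to this number. We also do not know whether through trains can be handled in linear time for arbitrary capacities, or whether Theorem~\ref{thm:cubic} extends to trains that are too long for some of the station tracks.

\end{document}
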